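# Non-uniqueness for Trudinger's equation and other doubly nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every bounded $C^2$ domain of dimension $N\ge2$, the Cauchy–Dirichlet problem for $\partial_t(|u|^{q-1}u)=\Delta_pu$ has at most one solution for all continuous data if and only if $p=2$ or $q=1$. For large $q$, uniqueness fails even among non-negative solutions. For Trudinger's equation it also fails for finite-energy solutions in a Lipschitz domain. This answers a long-standing question in the negative, and shows that the Hölder threshold of Anttila and Parviainen is sharp for $1<p<2$ and $N\ge3$.

## 1. Introduction

Let $p>1$, $q>0$, $b(s)=|s|^{q-1}s$ and $A(\xi)=|\xi|^{p-2}\xi$. We study
$$Pu:=\partial_tb(u)-\operatorname{div}A(\nabla u)=0\quad\text{in }\Omega_T=\Omega\times(0,T),\qquad\Omega\subset\mathbb R^N.\tag{1}$$
The case $q=p-1$ is Trudinger's equation. A *solution* is a bounded function with $\nabla u\in L^p_{\rm loc}$ that satisfies (1) in distributions. Sub- and supersolutions are defined likewise.

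Boundary values $g\in C(\overline{\Omega_T})$ have two standard meanings. Both include $u(\cdot,t)\to g(\cdot,0)$ in $L^1$ as $t\to0$.

- $u$ *takes the values $g$* if $\operatorname{ess\,lim}_{z\to z_0}u(z)=g(z_0)$ for all $z_0\in\partial\Omega\times[0,T]$.
- $u$ is an *energy solution with data $g$* if $g\in L^p(0,T;W^{1,p}(\Omega))$ and $u-g\in L^p(0,T;W_0^{1,p}(\Omega))$.

The boundary theory of (1) has lacked a general comparison principle. For example, the barrier arguments of Gianazza and Jesus [GJ] must work around a positivity hypothesis. Even uniqueness has been open; see [LL, ALP, AP].

**Previous results.**

- Alt and Luckhaus [AL] proved existence. Otto [O] proved uniqueness for time-independent lateral data.
- Lindgren and Lindqvist [LL] and Bögelein and Strunk [BS] proved comparison for non-negative solutions under strict positivity assumptions.
- For Trudinger's equation with $p\ge2$ and $C^2$ data, uniqueness was proved in [LPS] for non-negative solutions and in [ALP] for signed ones.
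- The strongest result is due to Anttila and Parviainen [AP]. In Lipschitz domains, energy solutions of Trudinger's equation are unique if the lateral data are $\alpha$-Hölder in time with $\alpha>\alpha_0$. Here $\alpha_0=1/p$ for $p<2$, and $\alpha_0=(2p-2)/(3p-2)$ for $p\ge2$.

To my knowledge no counterexample was known. We prove that uniqueness is false in general.

**Theorem 1.** *Let $N\ge2$ and let $\Omega$ be a bounded $C^2$ domain. Every continuous $g$ is taken by at most one solution if and only if $p=2$ or $q=1$.*

*More precisely, let $p\ne2$ and $q\ne1$, and let $g_*\in C(\overline{\Omega_T})$ vanish at some point of $\partial\Omega\times(0,T)$. Then there are Hölder continuous functions $g$, arbitrarily close to $g_*$ in the uniform norm, that are taken by two different solutions.*

**Theorem 2.** *For each $p\neq2$ there is $q_0(p)$ with the following property. If $q\ge q_0(p)$ and $g_*\ge0$, then $g$ and both solutions in Theorem 1 can be chosen non-negative.*

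**Theorem 3.** *Let $q=p-1$, $p\ne2$, $N>p+1$ and $0<\alpha<1/p$. There are a bounded Lipschitz domain $\Omega$ and a function $\psi\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$, $\alpha$-Hölder continuous in time, such that Trudinger's equation has two different energy solutions with data $\psi$.*

Theorem 3 is in exactly the setting of [ALP, AP]. It shows that $\alpha_0=1/p$ cannot be lowered when $1<p<2$ and $N\ge3$. For $p\ge N$, Theorem 2 includes exponents in the supercritical range studied in [GJ]. When $q=p-1$, all the solutions we construct are continuous on $\overline{\Omega_T}$, by [BDL].

The solutions in Theorems 1 and 2 are not claimed to have finite energy. We do not treat $N=1$, nor energy solutions when $\Omega$ is smooth or $N\le p+1$.

**The mechanism.** For $p\ne2$, a rapid oscillation produces a net flux. For $q\ne1$, this flux depends on the level about which the solution oscillates. The same oscillation can therefore push two nearby solutions apart. Repeating this at all scales creates a gap from nothing.

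Theorems 1 and 2 use a lacunary series inspired by Wolff's construction for the $p$-Laplacian [W]. Theorem 3 uses thin spikes of the boundary as sources, in the spirit of Cioranescu and Murat [CM].

## 2. Tools

Write $x=(x',y)$ with $y=x_N$, and $z=(x,t)$. Equation (1) is invariant under $u\mapsto-u$ and under $u\mapsto\delta^{-1}u(rx,\delta^{q+1-p}r^pt)$. We use four standard facts.

**(T1) Existence** [AL]. In a bounded Lipschitz domain, Lipschitz data $g$ admit an energy solution, and $\inf g\le u\le\sup g$.

**(T2) Chain rule** [AL, O]. Let $u$ be as in (T1), and let $\varphi$ be Lipschitz with $\varphi\le g$ on the parabolic boundary. Then $w=(\varphi-u)_+$, times any smooth cutoff, is an admissible test function, with
$$-w\,\partial_tb(u)=\partial_tB-(b(\varphi)-b(u))_+\,\varphi_t,\qquad B=\int_{\varphi-w}^{\varphi}(\varphi-s)b'(s)\,ds.$$

**(T3) Doubling of the time variable** [O]. A subsolution $u$ and a supersolution $v$ satisfy, in distributions,
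$$\partial_t(b(u)-b(v))_+\le\operatorname{div}\big(1_{\{u>v\}}(A(\nabla u)-A(\nabla v))\big).$$
Suppose also that both have finite energy, that $u\le v$ initially, and that $u\le g\le v-\eta$ on the lateral boundary, with $g$ continuous and $\eta>0$. Then $u\le v$. This version with a gap is written out for $q=p-1$ in [ALP, Theorem 3.1]. The proof uses only that $b$ is continuous and increasing.

**(T4) Compactness.** A uniformly bounded sequence of solutions has a subsequence converging a.e. to a solution. This follows from Caccioppoli's inequality, the compactness lemma of [AL], and Minty's argument.

**Lemma 2.1.** *Let a Lipschitz domain $D$ have an exterior ball of radius $1$ at $x_0\in\partial D$. Let $u\le M$ be a finite-energy solution in $(D\cap B_1(x_0))\times(t_0-1,t_0+1)$. Suppose $u\le k$ on the part of the boundary over $\partial D$, where $|k|\le M$. Then*
$$u\le k+C(N,p,q,M)\,(|x-x_0|+|t-t_0|).$$
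*The same holds on a shorter time interval if $u\le k$ at the new initial time.*

*Proof.* Let $B_{1/2}(\bar x)$ be the exterior ball of radius $1/2$ at $x_0$. Put $\varrho=3(|x-\bar x|-\frac12)+(t-t_0)^2$. Then $\varrho\ge0$, and $\varrho\ge1$ where $|x-x_0|=1$ or $|t-t_0|=1$.

Solve $\Phi'=Ke^{-C_0(\Phi+b(\Phi))}$ with $\Phi(0)=k+\eta$. Choose $K$ so that $\Phi'\ge2M+1$ as long as $\Phi\le M+1$. In that range,
$$P\Phi(\varrho)\ge(p-1)C_0(1+b')\Phi'^p|\nabla\varrho|^p-b'\Phi'|\varrho_t|-\Phi'^{p-1}|\Delta_p\varrho|\ge0$$
if $C_0$ is large. So $\min\{\Phi(\varrho),M+1\}$ is a supersolution. Apply (T3) and let $\eta\to0$. ∎

By symmetry and scaling, Lemma 2.1 gives one-sided moduli of continuity at the boundary. In particular, in a $C^2$ domain the solutions in (T1) take their boundary values.

For an open set $O$, let $\mathcal S(O)$ be the class of bounded lower semicontinuous functions $u$ with the following property. If $Q\Subset O$ is a cylinder and $\varphi$ is a Lipschitz subsolution in $Q$ with $\varphi<u$ on $\partial Q$, then $\varphi\le u$ in $Q$.

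By (T3), the essential lower limit $u_*$ of a solution belongs to $\mathcal S$. Directly from the definition, $\mathcal S$ is closed under two operations on uniformly bounded families: the lower semicontinuous envelope of an infimum, and the relaxed limit $\liminf_{j\to\infty,\,z'\to z}u_j(z')$.

**Lemma 2.2.** *Let a smooth $\varphi$ touch $u\in\mathcal S$ from below at $z_0$, with $\nabla\varphi(z_0)\ne0$. If $\varphi(z_0)\ne0$, or if $\varphi$ is independent of $t$, then $P\varphi(z_0)\ge0$.*

*Proof.* Suppose $P\varphi(z_0)<0$. On $Q=B_r(x_0)\times(t_0-r,t_0+r)$ put $\varphi_\rho=\varphi+\rho(r^2/2-|z-z_0|^2)$. Take $r$ small, and then $\rho$ small. Unless $q<1$ and $\varphi(z_0)=0$, this is a subsolution, and it contradicts $u\in\mathcal S$.

In the remaining case use $\Phi(\varphi_\rho)$, where $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi''(s)=K\rho|s|^{q-1}1_{\{|s|<\rho\}}$. It differs from $\varphi_\rho$ by $O(\rho^{1+q})=o(\rho)$. Moreover,
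$$|\partial_tb(\Phi(\varphi_\rho))|\le C\rho|\varphi_\rho|^{q-1},\qquad\Delta_p\Phi(\varphi_\rho)\ge c+c\,\Phi''(\varphi_\rho).$$
So it is a subsolution for $K$ large and $\rho$ small, and we get the same contradiction. ∎

## 3. An amplifier in the half-space

Assume $p\ne2$ and $q\neq1$, and let $\mathbb H=\{y>0\}\times\mathbb R$. Write $u\succeq\gamma$ if $\liminf_{y\to0}\inf_{x',t}(u-\gamma)\ge0$.

Following Wolff [W] and Lewis [L], put $W=e^{-y}f(x_1)$. This function is $p$-harmonic when
$$\big((p-1)f'^2+f^2\big)f''+\big((2p-3)f'^2+(p-1)f^2\big)f=0.$$
The vector $(f,f')$ rotates with angular speed $(p-1)(f^2+f'^2)/((p-1)f'^2+f^2)$, which is bounded below. By the reflection symmetries of the equation, nonzero solutions are periodic. Fix one with $\max f=-\min f=1$. Then $W$ is smooth and $\nabla W\ne0$.

**Lemma 3.1.** *If $u\in\mathcal S(\mathbb H)$ and $u\succeq\ell+\mu f$ for constants $\ell,\mu$, then $u\ge\ell+\mu W$.*

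*Proof.* Take the infimum of the translates of $u$ in $t,x_2,\dots,x_{N-1}$ and by periods in $x_1$. Let $U$ be its lower semicontinuous envelope. By Lemma 2.2, $U$ is a viscosity supersolution of the $p$-Laplace equation. It is therefore $p$-superharmonic [JLM] and, being bounded, a weak supersolution.

Caccioppoli's inequality gives $\int_{R<y<2R}|\nabla U|^p\le CR^{1-p}$ over one period. Test the inequality for $U$ and the equation for $\mu W$ with $(\ell-\eta+\mu W-U)_+\zeta(y/R)$, where $\eta>0$ and $\zeta$ is a cutoff. The cutoff terms vanish as $R\to\infty$. Strict monotonicity of $A$ gives $U\ge\ell-\eta+\mu W$. ∎

Let $a_1(x_1)>0$ and $a_2(x_1)$ be the first and second derivatives of $A_N(\xi)$ in $\xi_N$, evaluated at $\xi=\nabla W|_{y=0}$. Where $f=\pm1$ we have $a_2=\mp(p-1)(p-2)$. So there is a smooth periodic $\chi(x_1)\not\equiv0$ with
$$0\le\chi\le|f|,\qquad(q-1)a_2<0\ \text{ on }\operatorname{supp}\chi.$$

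In the strip $0<y<2$, let $w(x_1,y)$ be the periodic solution of the uniformly elliptic problem
$$\operatorname{div}(DA(\nabla W)\nabla w)=1,\qquad w|_{y=0}=K_0\chi^2-1,\qquad w|_{y=2}=0.$$
By the strong maximum principle we can fix $K_0\ge1$ so that $w\ge1$ on $y=1$. There is $s_0>0$ such that, for $0<s\le s_0$, we have $\nabla(W\pm sw)\neq0$ and $\pm\Delta_p(W\pm sw)>0$ in the strip.

Put $c_0=q+10$. For $|c-c_0|\le5$ define
$$k(c,x_1)=\Big(\frac{b'(c+f)}{2a_1b'(c_0)}\Big)^{1/2},\qquad m(c,x_1)=\frac{a_2k\chi^2}{4a_1}.$$
By the choice of $\chi$, there is $\nu>0$ with
$$\partial_cm\le-\nu\chi^2.\tag{2}$$
For small $\varepsilon$ we use the fast variables $Y=y/\varepsilon^2$ and $\tau=t/(b'(c_0)\varepsilon^4)$.

**Lemma 3.2.** *There is $K$ such that the following holds for all small $\varepsilon$. Let $u\in\mathcal S(\mathbb H)$ and $\gamma=\ell+\mu f+\mu s(K_0\chi^2-1)$. Suppose that one of these conditions holds:*

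*(i) $\ell\in\mathbb R$, $\ \frac12\le\mu\le2$, $\ 0<s\le s_0$, and $u\succeq\gamma$.*

*(ii) $|\ell-c_0|\le5$, $\ |\mu-1|\le\varepsilon^4$, $\ \varepsilon^5\le s\le\varepsilon^4$, $\ 0\le\beta\le1$, and*
$$u\succeq\gamma+\varepsilon^3\beta\chi\cos\tau+\varepsilon^4\beta^2m(\ell,\cdot)+K\varepsilon^5.$$

*Then $u\ge\ell-2e^{-y}$ for $y\ge1$.*

*If instead $-u\in\mathcal S(\mathbb H)$, reverse the boundary inequalities and the signs of the terms containing $s$ and $K$. The conclusion is then $u\le\ell+2e^{-y}$.*

*Proof.* We prove the first version; the second is symmetric. Let $\varphi_0=\ell+\mu(W+sw)$ and $\varphi=\varphi_0+Z$. In case (i) take $Z=0$. In case (ii) take
$$Z=\varepsilon^3\beta Z_1+\varepsilon^4\beta^2Z_2+K\varepsilon^5E,\qquad E=e^{-\kappa Y},\qquad\kappa=\tfrac13\min k,$$
where, with $k$ and $m$ evaluated at $c=\ell$,
$$Z_1=\chi e^{-kY}\cos(\tau-kY),$$
$$Z_2=m\Big[e^{-2kY}+\operatorname{Re}\Big((1+i)e^{2i\tau}\big(e^{-2(1+i)kY}-e^{-\sqrt2(1+i)kY}\big)\Big)\Big].$$
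On $Y=0$ we have $Z_1=\chi\cos\tau$ and $Z_2=m$. For $\mathcal H=2a_1k^2\partial_\tau-a_1\partial_Y^2$, direct computation gives
$$\mathcal HZ_1=0,\qquad\mathcal HZ_2=a_2Z_{1,Y}Z_{1,YY}.\tag{3}$$

Let $\vartheta$ be a constant with $|\vartheta|\le\varepsilon^2$, and assume $K\varepsilon\le1$. The constants in the next estimates do not depend on $K$. The functions $Z_1,Z_2$ and their derivatives in $(x_1,Y,\tau)$ are $O(E^2)$. Also
$$\frac{b'(\varphi+\vartheta)}{b'(c_0)}=2a_1k^2+O(\varepsilon^2(1+Y)),$$
$$\partial_{\xi_N}A_N(\nabla\varphi)=a_1+\varepsilon\beta a_2Z_{1,Y}+O(\varepsilon^2(1+Y)).$$
The gradient of $Z$, and all its second spatial derivatives other than $Z_{yy}$, are $O(\varepsilon E)$. By (3), the terms of order $\varepsilon^{-1}$ and $\varepsilon^0$ in $P(\varphi+\vartheta)-P\varphi_0$ cancel. Hence
$$P(\varphi+\vartheta)\le P\varphi_0+(C-cK)\varepsilon E<0\tag{4}$$
once $K$ is fixed large. In case (i), $P(\varphi+\vartheta)<0$ for every constant $\vartheta$.

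By taking an infimum of translates, we may assume that $u$ has the periods of $\varphi$ and is independent of $x_2,\dots,x_{N-1}$. Let $\vartheta=\inf_{0<y\le2}(u-\varphi)$. In case (ii), Lemma 3.1 gives $\vartheta\ge-C\varepsilon^3$.

Put $\sigma=\sup_{y\ge1}|Z|$, so that $2\sigma<\mu s$. Lemma 3.1, applied in $\{y>1\}$, gives
$$u\ge\ell+\mu W+\vartheta+\mu s-\sigma\qquad\text{for }y\ge1.\tag{5}$$
Thus $u-\varphi>\vartheta$ on $y=2$. If $\vartheta<0$, the infimum is attained at an interior point, and (4) contradicts Lemma 2.2. So $\vartheta\ge0$, and (5) gives the claim. ∎

The next proposition is the step we iterate. It says that a gap of size $\theta G$ at the boundary produces a gap larger than $G$ inside.

**Proposition 3.3.** *There exist constants $\theta\in(\frac12,1)$, $\eta>0$ and $R_0$, and*

- *a Lipschitz function $G:\mathbb R\to[-1,1]$ with $G(c_0)=1$ and $G(c)=-1$ for $|c-c_0|\ge R_0$,*
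- *a smooth function $\pi(c,x_1,t)$, periodic in $x_1$ and $t$, with $|\pi|\le2$ and $\pi=0$ for $|c-c_0|\ge R_0+1$,*

*with the following property. Let $c\in\mathbb R$ and $c'=c+\pi(c,\cdot,\cdot)$, and choose either sign. If $\pm u\in\mathcal S(\mathbb H)$ and $\pm(u-c')\succeq\theta G(c'/\theta)$, then*
$$\pm(u-c)\ge G(c)+\eta-2e^{-y}\qquad\text{for }y\ge1.$$
*For $q\ge2$, $R_0$ can be chosen to depend only on $p$.*

*Proof.* Let $\kappa_0=\min\{\frac12,\nu/(4K_0)\}$ and
$$G(c)=\max\{-1,\ 1-\kappa_0\varepsilon^4\log(1+|c-c_0|)\}.$$
Let $R_0$ be the distance from $c_0$ at which $G$ reaches $-1$. Take smooth cutoffs $\alpha,\beta$ with values in $[0,1]$. We require $\alpha=1$ for $|c-c_0|\le R_0$ and $\alpha=0$ for $|c-c_0|\ge R_0+1$. We require $\beta=1$ for $|c-c_0|\le2$ and $\beta=0$ for $|c-c_0|\ge3$. Set
$$\pi=\alpha(c)f+\varepsilon^3\beta(c)\chi\cos\tau+\varepsilon^4\beta(c)^2m(c,\cdot).$$
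We fix $\varepsilon$ first, and then a small $\eta_1\le\varepsilon^5$. Finally we take $\theta$ so close to $1$ that $|\theta G(\cdot/\theta)-G|\le\eta_1$.

Consider the sign $+$. For $|c-c_0|<R_0$ we apply Lemma 3.2 with $\ell=c+G(c)+\eta_1$.

When $|c-c_0|\le3$, we have $G(c')=G(c+f)+O(\varepsilon^7)$. Also $m(c,\cdot)-m(\ell,\cdot)\ge\nu\chi^2/2$ by (2). So the boundary inequality in (ii) follows from
$$G(c+f)-G(c)-(\mu-1)f+\tfrac\nu2\varepsilon^4\beta^2\chi^2\ \ge\ \mu s(K_0\chi^2-1)+(K+3)\varepsilon^5.\tag{6}$$

*Case $|c-c_0|\le2$.* Take $\mu=1$ and $s=2\kappa_0\varepsilon^4$. The left side of (6) is at least $\varepsilon^4(\nu\chi^2/2-\kappa_0)$. So (6) holds for small $\varepsilon$.

*Case $2\le|c-c_0|\le3$.* Take $\mu=1+G'(c)$. By convexity, the left side of (6) is at least $\kappa_0\varepsilon^4f^2/50$. So (6) holds with $s=\kappa_0\varepsilon^4/(100K_0)$, for small $\varepsilon$. Now fix $\varepsilon$.

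*Case $3\le|c-c_0|<R_0$.* Here $\pi=f$. We have $G(c+f)\ge G(c)+G'(c)f+\eta_0\chi^2$, with $\eta_0>0$ independent of $c$. Condition (i) holds with $\mu=1+G'(c)$ and $s=\min\{s_0,\eta_0/(2K_0)\}$, provided $\eta_1\le s/4$.

*Case $|c-c_0|\ge R_0$.* Here $u\succeq c-\theta+\alpha(c)f$. Lemma 3.1 gives $u\ge c+G(c)+(1-\theta)-e^{-y}$.

So the claim holds with $\eta=\min\{\eta_1,1-\theta\}$. For the sign $-$, use $\ell=c-G(c)-\eta_1$ and replace $1+G'(c)$ by $1-G'(c)$. Then (2) gives $m(\ell,\cdot)-m(c,\cdot)\ge\nu\chi^2/2$, and the same inequalities result.

For $q\ge2$, the choices of $\varepsilon$ and $\kappa_0$ depend on $q$ only through the function $b'(c_0+s)/b'(c_0)=(1+s/(q+10))^{q-1}$ on $|s|\le8$. This function and its first derivative are bounded below by a positive constant, and it is bounded in every $C^j$, uniformly in $q\ge2$. This proves the last assertion. ∎

## 4. Proofs of Theorems 1 and 2

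**Uniqueness for $q=1$ or $p=2$.** This part is classical. Let $u$ and $v$ take the same values. If $q=1$, apply the inequality in (T3) to $u$ and $v+\eta$, and let $\eta\to0$. If $p=2$, that inequality shows that $\int_0^t(u-v)_+\,dt'$ is subharmonic. It has zero boundary values, so it vanishes.

**The data.** Now let $p\ne2$ and $q\neq1$. After a small perturbation that preserves non-negativity, $g_*$ is Lipschitz and vanishes near a lateral point $z_*=(0,t_*)$. Choose coordinates so that the inner normal at $0$ is $e_N$. Fix a small $\delta>0$. For $\lambda>0$, to be chosen last, put
$$\delta_n=\delta\theta^n,\qquad r_n=\lambda^{n+1},\qquad s_n=\delta_n^{q+1-p}r_n^p,$$
$$g_0=c_0\delta,\qquad g_{n+1}=g_n+\delta_n\,\pi\Big(\frac{g_n}{\delta_n},\frac{x_1}{r_n},\frac t{s_n}\Big),\qquad g_\infty=\lim g_n.$$

Let $L_n$ be the Lipschitz constant of $g_n/\delta_n$ in the variables $(x_1/r_n,t/s_n)$. Then $L_{n+1}\le C\lambda(L_n+1)$. So, for small $\lambda$,
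$$L_n\le C\lambda,\qquad|g_\infty-g_n|\le C\delta_n.\tag{7}$$
In particular $g_\infty$ is Hölder continuous. Let $g=g_*+\zeta g_\infty$, where $\zeta\ge0$ is a fixed cutoff equal to $1$ near $z_*$. Then $|g-g_*|\le C\delta$, and $g=g_\infty$ near $z_*$.

Approximate $g$ uniformly by a strictly decreasing and by a strictly increasing sequence of Lipschitz data. By (T1), (T3) and (T4), the corresponding energy solutions converge monotonically to solutions $u^+\ge u^-$. Both limits lie between the approximations, so both take the values $g$. We show that $u^+\neq u^-$.

**Bad points.** Let $u$ be an energy solution with Lipschitz data $>g$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $H\ge1$ with $2e^{-H}<\eta$. Put $C_1=c_0+R_0+2$ and $C_2=2C_1+6$. Call $z\in\Omega_T$ *$n$-bad* if
$$Hr_n\le d(x)\le2Hr_n,\qquad|g_n(z)|\le C_2\delta_n,\qquad u_*(z)<g_n(z)+\delta_nG(g_n(z)/\delta_n).$$
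Let $\hat z=(\hat x,t)$ be the nearest lateral point. Let $Q_i$ be the cylinder centred at $\hat z$ with radius $\lambda^{-1/2}r_i$ and half-length $\lambda^{-1/2}s_i$.

**Claim.** *For small $\lambda$, independently of $u$ and $n$, the following holds. If $z$ is $n$-bad and $|z-z_*|<\lambda^{1/4}$, then $Q_n$ contains an $(n+1)$-bad point.*

*Proof.* We first bound $u$ from below. By (7), $|g|\le C_3\delta_i$ on $Q_i$ for all $i\le n$. Choose $M\ge2C_3+C_2+5$, independent of $\lambda$, with $u\ge-M\delta_0$. If $u\ge-M\delta_i$ in $Q_i$, then Lemma 2.1, rescaled, gives
$$u\ge-(C_3+C(M)\lambda^{1/2})\delta_i\ge-M\delta_{i+1}\qquad\text{in }Q_{i+1}.$$
By induction, $u\ge-M\delta_n$ in $Q_n$.

Suppose the claim fails along a sequence $\lambda\to0$. Rescale about $\hat z$ by $(r_n,s_n)$. The rescaled domains converge to $\mathbb H$. The relaxed lower limit $U$ of $\min\{u_*/\delta_n,M\}$ belongs to $\mathcal S(\mathbb H)$.

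By (7), we may pass to a subsequence along which $g_n/\delta_n$ converges locally uniformly to a constant $c$. We may also assume that $g_{n+1}/\delta_n$ converges to a translate of $c'=c+\pi(c,\cdot,\cdot)$. Since $z$ is bad,
$$U\le c+G(c)\quad\text{at some point with }H\le y\le2H.\tag{8}$$

Suppose $|c|>C_1$. Then on compact sets the recursion has stopped, so $g=g_n$ there. Lemma 2.1 gives $U\succeq c$, and Lemma 3.1 gives $U\ge c$. This contradicts (8), because $G(c)=-1$.

Suppose $|c|\le C_1$. Then $|g_{n+1}|\le C_2\delta_{n+1}$ on compact sets. There are no $(n+1)$-bad points, so on those sets
$$u\ge g_{n+1}+\delta_{n+1}G(g_{n+1}/\delta_{n+1})\qquad\text{where }Hr_{n+1}\le d\le2Hr_{n+1}.$$
Apply Lemma 2.1 in the domains $\{d>\frac32Hr_{n+1}\}$, which have uniform exterior balls. It gives $U\succeq c'+\theta G(c'/\theta)$. Now Proposition 3.3 contradicts (8). ∎

**Conclusion.** Consider the nonempty open set
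$$O=\{z\in\Omega_T:\ H\lambda<d(x)<2H\lambda,\ |z-z_*|<3H\lambda\}.$$
If $O$ contained a $0$-bad point, the claim would produce $n$-bad points for every $n$, since the total displacement is $O(\lambda^{1/2})$. These points converge to a lateral point at which $\liminf u_*\le g$. This is impossible, because $u$ takes values $>g$.

Hence $u\ge(c_0+1)\delta$ in $O$, and the same holds for $u^+$. The argument with the other sign gives $u^-\le(c_0-1)\delta$ in $O$. This proves Theorem 1.

For Theorem 2, recall that $R_0$ does not depend on $q\ge2$. If $q$ is so large that $c_0>R_0+3$, then $c+\pi(c,\cdot,\cdot)>0$ whenever $c>0$. Thus $g_n>0$ for all $n$, and $g\ge0$. By (T1), $u^\pm\ge0$. ∎

## 5. Proof of Theorem 3

The notation here is independent of Sections 3 and 4. Let $q=p-1\neq1$ and $n=N-1>p$. Fix $\mu\in(1-1/p,1)$ with $\mu/p\ge\alpha$, and put $\nu=(p-1)(1-\mu)$.

We first build a strict subsolution and a strict supersolution for an averaged equation with a common source. We then let spikes of the boundary supply that source. Finally we show that true solutions respect these approximate barriers.

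We work in $0<y<2$. A smooth function has *order $\gamma$* if its derivatives of order $i$ in space and $j$ in the time variables are $O(y^{\gamma-i-pj})$, for all $i,j\ge0$.

### 5.1. The averaged barriers

Let $K\subset[0,1]^n$ be the set of points whose coordinates have base-$2^L$ expansions omitting the digits $0$ and $2^L-1$. It carries a measure $\mathfrak m$ with $\mathfrak m(B_r(x'))\asymp r^d$ for $x'\in K$ and $r\le2$. Fix $L$ so large that $d>n-\nu$. The omitted digits ensure that
$$\operatorname{dist}(K,2^{-i}\mathbb Z^n)\ge c\,2^{-i}\qquad(i\ge0).\tag{9}$$

For $\xi\in\mathbb R^N$ and $m>0$, there are unique $M>0$, $\mathcal A\in\mathbb R^N$ and $\mathcal T\perp e_1$ such that
$$A(\xi\pm Me_1)=\mathcal A\pm(me_1+\mathcal T).$$
They are smooth in $(\xi,m)$ when $|\xi|^{p-1}/m$ is small. Let $D=DA(e_1)=\operatorname{diag}(p-1,1,\dots,1)$. By homogeneity,
$$\Lambda^{2-p}\mathcal A(\xi,\Lambda^{p-1}m)\to m^{(p-2)/(p-1)}D\xi\quad\text{in }C^1_{\rm loc}\text{ as }\Lambda\to\infty.\tag{10}$$

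**Lemma 5.1.** *There are functions $\phi^\pm\ge cy^\mu$ of order $\mu$, and $m\ge cy^{-\nu}$ of order $-\nu$, with the following properties. Evaluated at $(\nabla\phi^\pm,m)$, the functions $M^\pm,\mathcal A^\pm,\mathcal T^\pm$ have orders $\mu-1,-\nu,-\nu$. Moreover:*

*(a) The functions $f^\pm=\partial_tb(\phi^\pm)-\operatorname{div}\mathcal A^\pm$ satisfy $f^--f^+\ge cy^{-\nu-1}$.*

*(b) We have $\phi^+-\phi^-\le-cy^\mu$ outside $\mathcal C=\{\operatorname{dist}(x',K)<y<(t/T)^{1/p}\}$.*

*(c) We have $\phi^+>\phi^-$ at some point with $0<t<T$.*

*Proof.* **Step 1: a current leaving $K$.** Let $a_0=y^{(p-2)(\mu-1)}$ and $\mathcal L=\operatorname{div}(a_0D\nabla\,\cdot)$. Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Put
$$h=1-\frac{|x'|^2}{y^2}-\frac y{t^{1/p}},\qquad\Theta=y^{\mu-d}e^{-L_1/h}1_{\{h>0\}},\qquad\mathbf j=L_2\,\beta(h)\,y^{-\nu-d-1}x.$$
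On $\{0<h\le\frac34\}$ we have $y|\nabla h|\ge c$, so $\mathcal L\Theta\ge0$ there if $L_1$ is large. Since $x\cdot\nabla h\le0$,
$$-\operatorname{div}\mathbf j\ge L_2(\nu+d-n)\beta(h)y^{-\nu-d-1}.$$
Hence $\mathcal L\Theta-\operatorname{div}\mathbf j\ge0$ everywhere if $L_2$ is large.

Convolve in $x'$ and set $w_0=L_3\,\Theta*\mathfrak m-y^\mu$ and $\mathbf J=L_3\,\mathbf j*\mathfrak m$. These have orders $\mu$ and $-\nu$, and
$$\operatorname{div}(a_0D\nabla w_0-\mathbf J)\ge\mu\nu\,y^{-\nu-1}.\tag{11}$$
For large $L_3$, the lower bound on $\mathfrak m$ gives $w_0\ge y^\mu$ on $\operatorname{supp}\mathbf J$. Also $w_0=-y^\mu$ unless $\operatorname{dist}(x',K)<y<t^{1/p}$.

**Step 2: the current as an average.** Introduce a second time variable $s$. With a smooth dyadic partition of unity $\chi(2^jy)$, put
$$\omega=\lambda^{-1/2}\sum_j\chi(2^jy)\sum_{i=1}^N\sin\big(2^j\lambda x_i-(2i-1)2^{\lfloor jp\rfloor}s\big),\qquad w=(1+\omega)w_0.$$
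Near each height $y$, these functions are periodic in $s$ with a period comparable to $y^p$. Write $\langle\cdot\rangle$ for the mean in $s$. Then $\langle w\rangle=w_0$.

The frequencies in $s$ are distinct. So, for large $\lambda$, the vector $\lambda^{-1/2}y\nabla\omega$ is bounded, has mean zero, and has uniformly positive definite covariance. Put $X=y^{1-\mu}D\nabla w$. We can therefore fix $\lambda$ so that $|\omega|\le\frac12$ and
$$\langle(e\cdot X)_+\rangle\ge1\quad\text{for all unit vectors }e,\text{ wherever }w_0\ge y^\mu/2.$$
On that set the function $\ell\mapsto\langle e^{\ell\cdot X}\rangle$ on $\mathbb R^N$ has positive definite Hessian and grows exponentially, uniformly. So $\langle Xe^{\ell\cdot X}\rangle=-y^\nu\mathbf J$ has a unique solution $\ell(x,t)$, of order $0$. The weight $a=a_0\big(1+\beta(w_0/y^\mu)e^{\ell\cdot X}\big)$ then satisfies
$$\langle aD\nabla w\rangle=a_0D\nabla w_0-\mathbf J.\tag{12}$$

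**Step 3: the nonlinear functions.** Since $q\ne1$, for large $L_4$ the equation
$$(1+\omega)\int_0^1b'(v+\vartheta w)\,d\vartheta=b'(L_4y^\mu)$$
defines a function $v$ of order $\mu$ with $v\ge y^\mu$ and $v+w\ge y^\mu$. Then $b(v+w)-b(v)=w_0\,b'(L_4y^\mu)$, which is independent of $s$.

Put $m=\Lambda^{p-1}a^{(p-1)/(p-2)}$ and $F=\mathcal A(\nabla(v+w),m)-\mathcal A(\nabla v,m)$. By (10)–(12), we can fix $\Lambda$ so large that $\operatorname{div}\langle F\rangle\ge cy^{-\nu-1}$. The function $Y=\int_0^s\operatorname{div}(F-\langle F\rangle)$ has order $p-\nu-1=\mu q$. Define
$$\phi^-=v,\qquad\phi^+=b^{-1}\big(b(v+w)+\kappa Y\big),$$
and evaluate these functions and $m$ at the times $(\kappa t,\,t/\kappa)$. Then
$$f^+-f^-=\operatorname{div}(F-\langle F\rangle)-\operatorname{div}F+O(\kappa y^{-\nu-1}),\qquad\phi^+-\phi^-=w+O(\kappa y^\mu).$$
For small $\kappa$ this gives (a) and (b). It also gives (c), at points above $K$ with $y$ small. ∎

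### 5.2. The domain and the data

A *box* is a set $Q=B_{y_0/4}(x_0)\times(t_0-y_0^p,t_0+y_0^p)$, where $x_0$ has height $y_0\le1$. Its double is $2Q$. All estimates on a box are understood after rescaling lengths by $y_0$, time by $y_0^p$ and amplitudes by $y_0^\mu$. They are uniform over all boxes.

We choose several auxiliary objects in order, ending with a parameter $\varepsilon$. Constants $c,C$ are independent of these choices. Constants $C_*$ may depend on all choices except $\varepsilon$. The symbol $o(1)$ denotes a quantity that these choices make arbitrarily small.

We describe the construction in the slab $\frac12\le y\le1$. It is repeated in each slab $2^{-j-1}\le y\le2^{-j}$ after rescaling.

**Corrugation.** Choose a smooth periodic function $\mathfrak s$ with $|\mathfrak s'|\le1$, and $|\mathfrak s'|=1$ off a set of small density. Choose $\chi_1\in C_c^\infty(\frac12,1)$ with $0\le\chi_1\le1$, and $\chi_1=1$ except very near the endpoints. For large $l$, put
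$$\phi_1^\pm=\phi^\pm+l^{-1}\chi_1(y)M^\pm\,\mathfrak s(lx_1),$$
$$E_1^\pm=\mathcal A^\pm+\mathfrak s'(lx_1)(me_1+\chi_1\mathcal T^\pm)-l^{-1}\mathfrak s(lx_1)\operatorname{div}(\chi_1\mathcal T^\pm)\,e_1.$$
Then $|\nabla\phi_1^\pm|\le C$. The function $\phi_1^\pm-\phi^\pm$ and its time derivative are uniformly $o(1)$, so (b) persists. The difference $A(\nabla\phi_1^\pm)-E_1^\pm$ is bounded by $C$ and is $o(1)$ in $L^1$. Also
$$\operatorname{div}E_1^\pm=\operatorname{div}\mathcal A^\pm+\partial_1\big(m\,\mathfrak s'(lx_1)\big)+o(1).$$

The common source is $f=\frac12(f^++f^-)-\partial_1(m\,\mathfrak s'(lx_1))$. Choose $k(x,t)$, vanishing near $y=\frac12$ and $y=1$, such that $\|b(k)-f\|_{p'}=o(1)$ and such that $k$ and $b(k)$ have Lipschitz norms at most $C_*$.

**Spikes.** Let $\varepsilon$ be a negative power of $2$, and put
$$V=\log(1/\varepsilon),\qquad\rho^{\,n-p}=\varepsilon^nV^{1-p},\qquad r(x')=\operatorname{dist}(x',\varepsilon\mathbb Z^n).$$
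Note that $\rho/\varepsilon\to0$. Let $Z$ be the continuous nonincreasing function of $r$ that is constant for $r\le\rho$, vanishes for $r\ge\varepsilon/4$, and satisfies
$$|Z'|^{p-1}=\frac{\varepsilon^n}{|\mathbb S^{n-1}|\,r^{n-1}}\qquad\text{for }\rho<r<\varepsilon/4.$$
Direct integration gives $Z\le CV$, $\ \|\nabla Z\|_p^p\le CV$ and $\int|\nabla Z|^{p-1}\le C\varepsilon$. Poincaré's inequality and interpolation then give
$$\int Z^{\gamma}\le C\varepsilon^{c}\quad(\gamma>0),\qquad\int|\nabla Z|^{\gamma}\le C\varepsilon^{c}\quad(0<\gamma<p),\tag{13}$$
with constants depending on $\gamma$. These quantities remain $o(1)$ after multiplication by $C_*$ and any power of $V$.

On $\{r>\rho\}$, $\Delta_pZ$ is the uniform measure of mass $\varepsilon^n$ on each sphere $r=\varepsilon/4$. Thus $\Delta_pZ=1+\operatorname{div}\mathbf B$ there, for a periodic horizontal field $\mathbf B$ with $|\mathbf B|\le C\varepsilon$. Set
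$$\Phi^\pm=\phi_1^\pm+kZ,\qquad E^\pm=E_1^\pm+b(k)(A(\nabla Z)-\mathbf B),\qquad R^\pm=A(\nabla\Phi^\pm)-E^\pm.$$
The functions $\Phi^\pm$ and the vertical components of $E^\pm$ match across the slabs.

Define
$$\Gamma_j(x')=2^{-j}\Big(\frac32-\frac{r(2^jx')}{2\rho}\Big)_+,\qquad\Gamma=\sup_{j\ge0}\Gamma_j,$$
$$\Omega=\{\,|x'|_\infty<3+\varepsilon/2,\ \ \Gamma(x')<y<1\,\}.$$
The function $\Gamma$ has Lipschitz constant at most $1/(2\rho)$. Only the disjoint cones of $\Gamma_0$ reach $y=1$. They do so transversally and away from the sides. So $\Omega$ is a bounded Lipschitz domain.

In each rescaled slab, $\Omega$ lies in $\{r>\rho\}$. By (a),
$$\pm\big(\partial_tb(\phi^\pm)-\operatorname{div}E^\pm\big)\le-c+|h_1|+|h_2|\quad\text{in }\Omega_T.\tag{14}$$
Here $\|h_1\|_{p'}=o(1)$, and $h_2=\nabla b(k)\cdot(A(\nabla Z)-\mathbf B)$ satisfies $\|h_2\|_1\le C_*\varepsilon$.

With $\gamma=\min\{1,(p-1)/2\}$ we have
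$$|A(\xi+\xi')-A(\xi)-A(\xi')|\le C\big(|\xi|^\gamma|\xi'|^{p-1-\gamma}+|\xi|^{p-1-\gamma}|\xi'|^\gamma\big).$$
Use this with $\xi'=k\nabla Z$, together with (13). It shows that $R^\pm$ differs from $A(\nabla\phi_1^\pm)-E_1^\pm$ by at most $C_*\varepsilon^c$ in $L^{p'}$. Therefore
$$\|\nabla\Phi^\pm\|_p^p\le C_*V,\qquad\iint\big(|R^\pm|^{p'}+|R^\pm||\nabla\Phi^\pm|\big)=o(1).\tag{15}$$

**Closing the gap on the boundary.** Put
$$\sigma=(2\Gamma/y-1)_+(\phi_1^+-\phi_1^-)_+,\qquad\psi=\psi^-=\Phi^-,\qquad\psi^+=\psi+(\phi_1^+-\phi_1^-)_+-\sigma.$$
By (b), $\psi^+=\psi$ on the parabolic boundary of $\Omega_T$. Also $\psi^+\ge\Phi^+-\sigma$. With a constant $C'$ depending on all choices,
$$|\psi^\pm|+y|\nabla\psi^\pm|+y^p|\partial_t\psi^\pm|\le C'y^\mu.\tag{16}$$
So $\psi^\pm$ are continuous on $\overline{\Omega_T}$ and $\mu/p$-Hölder in time. They have finite energy because $p(1-\mu)<1$.

We now estimate $\sigma$ in a double box at height $y_0$. If $\sigma(x,t)\ne0$, then $\operatorname{dist}(x',K)<y$, and $y/2<\Gamma_i(x')<y$ for some $i$. The second condition gives $2^iy_0\le C$. Together with (9) and $\rho\ll\varepsilon$, the first gives $2^{-i}\varepsilon\le Cy_0$.

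For such $i$, the set $\{0<\Gamma_i<2y_0\}$ has period at most $Cy_0$ and density at most $C2^iy_0(\rho/\varepsilon)^n$. Summing over $i$, the set $\{\sigma\neq0\}$ has relative measure at most $C(\rho/\varepsilon)^n$ in the box. Since $|\sigma|+|\sigma_t|+\rho|\nabla\sigma|\le C$, we obtain
$$\|\nabla\sigma\|_p^p\le CV^{1-p},\qquad\|\sigma\|_p+\|\sigma_t\|_p=o(1).\tag{17}$$

### 5.3. Two solutions

Let $u_J^\pm$ be energy solutions over $\Omega\cap\{y>2^{-J}\}$ with data $\psi^\pm$. Extend them by $\psi^\pm$ to $\Omega_T$. Positive multiples of $y^\mu$ are supersolutions, so (T3) gives
$$|u_J^\pm|\le C_*Vy^\mu.\tag{18}$$

Test the equation with $u_J^\pm-\psi^\pm$, using (T2). By (16) and (18), the term $|b(u_J^\pm)-b(\psi^\pm)||\psi^\pm_t|$ is at most a constant times the integrable function $y^{-p(1-\mu)}$. This bounds the energies uniformly in $J$. It also shows that the initial values are attained uniformly in $J$.

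By (T4), subsequences converge to energy solutions $u^\pm$ with data $\psi^\pm$. Since $\psi^+=\psi$ on the parabolic boundary, both are energy solutions with data $\psi$. It remains to show that they differ.

**Lemma 5.2.** *Uniformly in $J$ and in the box $Q$,*
$$\iint_{Q\cap\Omega_T}\big[(\Phi^+-\sigma-u_J^+)_++(u_J^--\Phi^-)_+\big]=o(1).$$

*Proof.* We treat the first term. The second is handled in the same way, with $\sigma=0$. Drop the indices $+$ and $J$. Put $\varphi=\Phi-\sigma$ and $w=(\varphi-u)_+$, extended by zero. Let $\bar p=\min\{p,2\}$ and
$$\mathcal E(\tau)=\sup_Q\iint_{Q\cap\{t<\tau\}}(w+w^p).$$
For fixed $J$, $\mathcal E$ is continuous and $\mathcal E(0)=0$. Assume $\mathcal E=\mathcal E(\tau)\le1$, and restrict all integrals to $t<\tau$.

*An energy inequality.* Write $\mathcal M=(A(\xi)-A(\xi'))\cdot(\xi-\xi')$. The standard inequalities
$$|A(\xi)-A(\xi')||\xi-\xi'|\le C\mathcal M,\qquad|\xi-\xi'|\le C(\mathcal M^{1/p}+|\xi|)\tag{19}$$
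imply, for all vectors $R$ and $\mathbf a$,
$$(A(\xi)-R-A(\xi'))\cdot(\xi-\xi'-\mathbf a)\ge\tfrac14\mathcal M-C\big(|\mathbf a|^p+|\mathbf a|^{\bar p}|\xi|^{p-\bar p}+|R||\xi|+|R|^{p'}\big).$$
To see this, distinguish whether $|\xi-\xi'|\ge C|\mathbf a|$, and use Young's inequality for the terms with $R$.

Test (14) and the equation for $u$ with $w\zeta^{p+2}$, where $\zeta$ is a cutoff between $Q$ and $2Q$. On $\{w>0\}$, apply the last inequality with
$$\xi=\nabla\Phi,\qquad\xi'=\nabla u,\qquad\mathbf a=\nabla\sigma-(p+2)w\nabla\zeta/\zeta.$$
The errors are estimated as follows.

- The terms with $R$ are $o(1)$ by (15). Those with $h_1$ and $h_2$ are $o(1)$ because $\mathcal E\le1$ and $w\le C_*V$.
- The terms with $\nabla\sigma$ are $o(1)$ by (15) and (17). In particular, for $p>2$, $\iint|\nabla\sigma|^2|\nabla\Phi|^{p-2}\le C_*/V$.
- By (13) and (18), $\iint w^{\bar p}|\nabla\Phi|^{p-\bar p}\le C\iint w^{\bar p}+o(1)$.
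- By (T2), the time terms are $\partial_tB+wb'(\phi)\phi_t-(b(\varphi)-b(\varphi-w))\varphi_t$. In the last term we may replace $\varphi$ by $\phi$ at a cost $o(1)$, since $\varphi-\phi$ and its time derivative are $o(1)$ in $L^p$. As $c\le\phi\le C$, the last two terms together are then bounded by $C(w^{\bar p}+w^p)$. Also $B\le Cw^{\bar p}(|\varphi|+w)^{p-\bar p}$.

We obtain
$$\sup_t\int_{Q(t)}B+\iint_Q\big(w+\mathcal M1_{\{w>0\}}\big)\le C\iint_{2Q}(w^{\bar p}+w^p)+o(1)\le C\mathcal E+o(1),\tag{20}$$
where $Q(t)$ is the time slice of $Q$.

*Absorption.* Fix $\eta\in(0,1)$. We have $B\ge c_\eta$ where $w>\eta/2$ and $|kZ|\le1$. So on each slice the set $\{w>\eta/2\}$ has measure at most $\mathfrak a=C_\eta\mathcal E+o(1)$.

Choose $p_1\in(1,p)$ with Sobolev exponent larger than $p$. When $\mathfrak a$ is small, the Sobolev–Poincaré and Hölder inequalities give, on each slice,
$$\|(w-\eta/2)_+\|_p\le C\mathfrak a^{c}\,\|\nabla(w-\eta/2)_+\|_{p_1}.$$
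By (19), $|\nabla w|\le C(\mathcal M^{1/p}+1+|\nabla\sigma|+|\nabla(kZ)|)$. Integrate in time and use (13), (17) and (20). This gives
$$\iint_Q(w+w^p)1_{\{w>\eta\}}\le C_\eta\mathcal E^{1+c}+o(1).$$

On $\{w\le\eta\}$ we have $w^{\bar p}+w^p\le2\eta^{\bar p-1}w$. Insert both bounds into the first inequality of (20), and take the supremum over boxes:
$$\mathcal E\le C\eta^{\bar p-1}\mathcal E+C_\eta\mathcal E^{1+c}+o(1).$$
Fix $\eta$ small, and then $\mathcal E_0$ small. We have shown that $\mathcal E(\tau)\le\mathcal E_0$ implies $\mathcal E(\tau)=o(1)<\mathcal E_0/2$. By continuity, $\mathcal E(T)=o(1)$. ∎

By (c), there is a fixed small ball $O\Subset\{|x'|_\infty<3,\ 0<y<1,\ 0<t<T\}$ on which $\phi^+-\phi^-\ge c$. The spikes remove only $o(1)$ of its volume. Lemma 5.2 gives
$$\iint_{O\cap\Omega_T}(u^+-u^-)\ge c|O|-o(1)>0.$$
Hence $u^+\ne u^-$, which proves Theorem 3. ∎
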